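\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\sq}{\textup{sq}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Elliptic curves with bounded modular degree]{The number of elliptic curves with modular degree up to $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of elliptic curves over $\Q$ with modular degree at most $X$ is $\mc{C}X^{5/7}+O(X^{5/7}/\log X)$, for an explicit constant $\mc{C}>0$. To our knowledge, even the order of magnitude of this quantity had not been determined. We deduce that the average rank of elliptic curves ordered by modular degree is bounded.
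\end{abstract}

\maketitle

\section{Introduction}

By the modularity theorem \cite{BCDT}, every elliptic curve $E/\Q$ of conductor $N_E$ admits a non-constant morphism $X_0(N_E)\to E$ over $\Q$. The least degree $m_E$ of such a morphism is the modular degree of $E$. It controls congruences between the newform of $E$ and other cusp forms, and since the work of Frey its size has been known to be tied to the $abc$ conjecture. Only finitely many curves have a given modular degree, and so one may ask how many there are, just as one does for imaginary quadratic fields with a given class number. We write $\mc{M}(m)$ for the number of $\Q$-isomorphism classes of elliptic curves with $m_E=m$.

In \cite{Wa1} Watkins computed modular degrees on a large scale, and compared them with class numbers, as regards both their divisibility and the distribution of their size. For class numbers, the counting problem was solved on average by Soundararajan \cite{So}: the number of imaginary quadratic fields with class number at most $X$ is asymptotic to $3\zeta(2)X^2/\zeta(3)$. His error term was later sharpened by Lamzouri \cite{La}. For elliptic curves, asymptotic counts are available by naive height and, by work of Hortsch \cite{Ho}, by Faltings height. The modular degree is harder to handle, because it involves both the conductor and an $L$-value. The standard estimates give
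\begin{equation}\label{Known}
X^{5/7-\eps}\ll \sum_{m\leq X}\mc{M}(m)\ll X^{6/7+\eps}.
\end{equation}
Here the lower bound comes from semistable curves of small height. The upper bound combines the inequality $m_E\gg N_E^{7/6-\eps}$ (see \cite{Wa2}) with the theorem of Duke and Kowalski \cite{DK} that there are $O(Y^{1+\eps})$ curves of conductor at most $Y$. We replace \eqref{Known} by an asymptotic formula.

\begin{thm}\label{Main}
For $X\geq 2$ we have
$$\sum_{m\leq X}\mc{M}(m)=\mc{C}X^{5/7}+O\left(\frac{X^{5/7}}{\log X}\right),$$
where $\mc{C}$ is the positive constant defined in \eqref{Constants}.
\end{thm}

In particular, $\mc{M}(m)\ll m^{5/7}/\log m$. The proof also allows us to transfer statistical results from the ordering by height.

\begin{cor}\label{Rank}
A set of elliptic curves over $\Q$ has density zero in the ordering by modular degree if and only if it has density zero in the ordering by naive height. Moreover, the average rank of the curves with $m_E\leq X$ is bounded as $X\to\infty$.
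\end{cor}

Let $L(E)$ be the value at $s=1$ of the symmetric square $L$-function of $E$, in the analytic normalization, with the Euler factors at the primes of additive reduction removed. Its factor at $p$ is
$$
L_p(E)=\begin{cases}
\left(1-\frac1p\right)^{-1}\left(\left(1+\frac1p\right)^2-\frac{a_p(E)^2}{p^2}\right)^{-1} & \text{if } p\nmid N_E,\\
\left(1-p^{-2}\right)^{-1} & \text{if } p\,\|\,N_E,\\
1 & \text{if } p^2\mid N_E.
\end{cases}
$$
Let $\mc{A}_E$ be the covolume of the period lattice of a N\'eron differential. The role of the class number formula is played by the Rankin--Selberg identity (see \cite{Za} and \cite{Wa1})
\begin{equation}\label{Degree}
m_E=c_E^2\,Q(E)L(E), \quad\text{where}\quad Q(E):=\frac{N_E}{2\pi\mc{A}_E}.
\end{equation}
Here $c_E$ is the Manin constant of a morphism of least degree, which is a non-zero integer by \cite{Ed}. Manin conjectured that $c_E=\pm1$ when $E$ is the optimal curve in its isogeny class. This was proved for semistable curves by \v{C}esnavi\v{c}ius \cite{Ce}, and in general in a recent preprint of Chi, Liu and Nie \cite[Theorem 1.1]{CLN}. We use their theorem only to pass from $m_E/c_E^2$ to $m_E$. Without it, we still obtain the formula of Theorem \ref{Main} for $m_E/c_E^2$, its analogue for the modular degrees of semistable curves, and the estimate $\sum_{m\leq X}\mc{M}(m)\asymp X^{5/7}$.

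As in \cite{So}, the count will be extracted from complex moments of the $L$-value, which we compare with those of a random Euler product. Each $E$ has a unique equation
$$y^2=x^3+Ax+B, \qquad A,B\in\Z,\qquad D:=4A^3+27B^2\neq0,$$
such that no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. Its naive height is $H(E):=\max(|A|^3,B^2)$, and we put $\Delta:=-16D$. Let $\Omega_p$ be the set of $(A,B)\in\Z_p^2$ with $D\neq0$ that lie outside $p^4\Z_p\times p^6\Z_p$. For such a pair, let $f_p$ be the conductor exponent of the corresponding curve over $\Q_p$, and let $u_p$ be the power of $p$ for which $\Delta/u_p^{12}$ is a minimal discriminant. We define
$$\kappa_p:=u_p^2\,p^{v_p(\Delta)-f_p}\qquad\text{and}\qquad \sigma_p:=\int_{\Omega_p}\kappa_p^{5/7}\,dA\,dB,$$
where $\Z_p^2$ has measure $1$. Let the $\X(p)\in\Omega_p$ be independent random points with densities $\kappa_p^{5/7}/\sigma_p$. We write $L_p(\X)$ for the local factor of the curve $\X(p)$, and put $L(\X):=\prod_pL_p(\X)$. Finally, with $\eta$ denoting Dedekind's function, we set
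$$\sigma_\infty:=\frac{\pi(2\pi)^{15/7}}{60}\int_0^\infty y^{5/7}\left(|\eta(iy)|^{48/7}+\left|\eta\left(\tfrac12+iy\right)\right|^{48/7}\right)dy,$$
and
\begin{equation}\label{Constants}
\mc{C}_0:=\sigma_\infty\prod_p\sigma_p,\qquad \mc{C}:=\mc{C}_0\cdot\ex\left(L(\X)^{-5/7}\right).
\end{equation}
The convergence of these expressions is checked in Section 2.

\begin{thm}\label{Moments}
Let $\nu\geq1$ be fixed. There is a constant $c=c(\nu)>0$ such that, for large $x$ and all complex $z$ with $|\re(z)|\leq\nu$ and $|z|\leq c\log x$, we have
$$\sum_{Q(E)\leq x}L(E)^z=\mc{C}_0\,x^{5/7}\,\ex\left(L(\X)^z\right)+O_\nu\left(\frac{x^{5/7}}{(\log x)^{\nu}}\right).$$
\end{thm}

Taking $z$ imaginary shows that the $L$-value studied numerically in \cite{Wa1} has a limiting distribution in this ordering, namely that of $L(\X)$.

The main obstacle in Theorem \ref{Moments} has no counterpart for quadratic fields. Since $Q(E)$ is roughly $N_EH(E)^{1/6}$, the sum includes curves whose height is much larger than their conductor, and we must show that these are rare. The bound of Duke and Kowalski does this only when $H(E)>N_E^{12/5+\eps}$. At the other end, Shankar, Shankar and Wang \cite{SSW} counted by conductor the curves with Szpiro ratio at most a fixed number below $7/4$, small $j$-invariant, and good reduction at $2$ and $3$. The following estimate covers the whole range that we need, with no local restrictions.

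\begin{thm}\label{Tail}
For $Y,H\geq1$, the number of elliptic curves $E/\Q$ with $N_E\leq Y$ and $H(E)\leq H$ is $O_\eps(Y^{13/18}H^{1/9+\eps})$.
\end{thm}

Watkins \cite{Wa3} predicted that the number of curves with $N_E\leq Y$ is asymptotic to a multiple of $Y^{5/6}$. Jeong, Oh and Park \cite{JOP} have very recently deduced this from Vojta's truncated height inequality, a proof of which has been announced by OpenAI. Granting that inequality, their result is stronger than Theorem \ref{Tail}. We make no use of it. Our proof of Theorem \ref{Tail} is elementary, and combines an extension of an estimate of Elkies \cite{El} with two descents to binary forms.

\section{Preliminary results}

Implied constants may depend on $\eps$, whose value may change from line to line. We let $\sq(n)$ be the largest integer whose square divides $n$, so that $\sum_{n\leq Z}\sq(n)\ll Z\log 2Z$. We shall often use the fact that, for a given $r\leq Z$, only $O(Z^\eps)$ positive integers up to $Z$ are composed of primes dividing $r$. For $P\geq1$ we put
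$$\mc{B}(P):=\{(A,B)\in\R^2:\ |A|\leq P^2,\ |B|\leq P^3\}.$$

For real $A,B$ with $D\neq0$, let $\mc{A}(A,B)$ be the covolume of the period lattice of $dx/2y$. If this lattice is $\omega(\Z+\tau\Z)$, and we write $\lambda=(2\pi/\omega)^2$ and $y=\im(\tau)$, then
\begin{equation}\label{Lattice}
A=-\frac{\lambda^2E_4(\tau)}{48},\quad B=-\frac{\lambda^3E_6(\tau)}{864},\quad \Delta=\lambda^6\eta(\tau)^{24},\quad \mc{A}(A,B)=\frac{4\pi^2y}{|\lambda|}.
\end{equation}
For an elliptic curve over $\Q$ we have $\mc{A}_E=u^2\mc{A}(A,B)$, where $u=\prod_pu_p$ divides $6$. Therefore
\begin{equation}\label{QPhi}
Q(E)=\frac{\Phi(A,B)}{\prod_p\kappa_p},\qquad\text{where}\quad \Phi(A,B):=\frac{|\Delta|}{2\pi\mc{A}(A,B)}.
\end{equation}
If $\tau$ is taken in the standard fundamental domain, then $|\lambda|^6\asymp\max(|A|^3,B^2)$ and $1\ll y\ll\log(2+|j(\tau)|)$. Hence $\Phi$ becomes continuous on $\R^2$ when we set $\Phi=0$ for $D=0$, and
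\begin{equation}\label{SizeQ}
\frac{N_EH(E)^{1/6}}{\log(2H(E))}\ll Q(E)\ll N_EH(E)^{1/6}\ll H(E)^{7/6}.
\end{equation}
We also need the standard bounds (see \cite{HL} and \cite{Wa2} for the lower one)
\begin{equation}\label{SizeL}
N_E^{-\eps}\ll L(E)\ll N_E^{\eps}.
\end{equation}

\begin{lem}\label{Region}
Let $T>0$, $P\geq1$ and $\mc{R}(T):=\{(A,B)\in\R^2:\Phi(A,B)\leq T\}$. The area of $\mc{R}(T)\cap\mc{B}(P)$ is
$$|\mc{R}(T)\cap\mc{B}(P)|=\sigma_\infty T^{5/7}+O\left(T^{6/7}/P\right).$$
Moreover, for every $M\geq1$, each residue class of $\Z^2$ modulo $M$ has $M^{-2}|\mc{R}(T)\cap\mc{B}(P)|+O(P^3)$ points in this set.
\end{lem}

\begin{proof}
The real pairs with $D\neq0$ correspond to the lattices that are stable under conjugation. They are therefore parametrized bijectively by \eqref{Lattice}, with $\lambda>0$, $y>0$, and $\tau=iy$ or $\tau=\frac12+iy$. In these coordinates $\Phi=\lambda^7|\eta(\tau)|^{24}/(8\pi^3y)$. Ramanujan's differential equations give $|2E_4\partial_yE_6-3E_6\partial_yE_4|=2\pi\cdot1728|\eta|^{24}$, whence
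$$dA\,dB=\frac{\pi}{12}\lambda^4|\eta(\tau)|^{24}\,d\lambda\,dy.$$
Integrating over $\lambda$ shows that $\mc{R}(T)$ has area $\sigma_\infty T^{5/7}$.

The symmetry $B\mapsto-B$ multiplies the lattice by $i$. It preserves $\Phi$, and replaces $y$ by $1/y$ or $1/(4y)$ respectively. Since $\max(|A|^{1/2},|B|^{1/3})\ll\lambda$ for $y\geq1/2$, we find that
$$\int_{\mc{R}(T)}\max\left(|A|^{1/2},|B|^{1/3}\right)dA\,dB\ll T^{6/7}\int_{1/2}^\infty y^{6/7}e^{-2\pi y/7}dy\ll T^{6/7}.$$
Thus the part of $\mc{R}(T)$ outside $\mc{B}(P)$ has area $O(T^{6/7}/P)$, and in particular $\sigma_\infty$ is finite.

On each of the two curves that make up $\Phi=T$, the coordinates $A$ and $B$ are real analytic functions of $y$, which depend on $T$ only through a constant factor. Their derivatives are non-zero for large $y$ by the $q$-expansions, and for small $y$ by symmetry. Hence these curves split into $O(1)$ arcs on which both coordinates are monotone. The boundary of $\mc{R}(T)\cap\mc{B}(P)$ therefore lies on $O(1)$ arcs of length $O(P^3)$, which gives the last assertion.
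\end{proof}

For $p\geq5$ we have $u_p=1$, and the measures of the Kodaira types in $\Omega_p$ are well known (see for example \cite{SSW}). Divided by $1-1/p$, they are as follows, where $n\geq1$.
$$
\begin{array}{c|cccccccccc}
\text{type}&I_0&I_n&II&III&IV&I_0^*&I_n^*&IV^*&III^*&II^*\\ \hline
v_p(D)&0&n&2&3&4&6&n+6&8&9&10\\
\kappa_p&1&p^{n-1}&1&p&p^2&p^4&p^{n+4}&p^6&p^7&p^8\\
\text{measure}&1&\frac{p-1}{p^{n+1}}&p^{-2}&p^{-3}&p^{-4}&p^{-5}&\frac{p-1}{p^{n+6}}&p^{-7}&p^{-8}&p^{-9}
\end{array}
$$
For $p=2,3$, the gradient of $D$ has bounded valuation on $\Omega_p$. So the set where $v_p(D)=j$ has measure $O(p^{-j})$, and $\kappa_p\ll p^j$ on it. It follows that for every $p$, every $j\geq0$ and every fixed $0\leq\theta<1$,
\begin{equation}\label{Local}
\textup{meas}\{(A,B)\in\Omega_p:v_p(D)=j\}\ll p^{-5j/6},\qquad \int_{\Omega_p}\kappa_p^\theta=1+O(p^{\theta-2}).
\end{equation}
In particular $0<\mc{C}_0<\infty$. We also note that for $p\geq5$ the subset of $\Z_p^2$ where $p^2\mid D$ has measure at most $2p^{-2}$.

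We always have $\log L_p\ll1/p$, and in the case of good reduction $\log L_p=(a_p^2-p)/p^2+O(p^{-2})$. By the table, $\X(p)$ has bad reduction with probability $O(1/p)$, and for $p\geq 5$ its density is constant on the pairs with good reduction. Moreover, opening the square gives
$$\sum_{A,B\bmod p}\Bigg(\sum_{x\bmod p}\left(\frac{x^3+Ax+B}{p}\right)\Bigg)^2=p^2(p-1)$$
for odd $p$. Hence
\begin{equation}\label{MeanLog}
\log L_p(\X)\ll\frac1p\qquad\text{and}\qquad \ex\big(\log L_p(\X)\big)\ll\frac1{p^2}.
\end{equation}
By independence, $\sum_p\log L_p(\X)$ converges almost surely and in mean square. Also $\ex(L_p(\X)^s)=1+O_s(p^{-2})$ for real $s$, so every real moment of $L(\X;y):=\prod_{p\leq y}L_p(\X)$ is bounded uniformly in $y$, and every real moment of $L(\X)$ is finite. The Cauchy--Schwarz inequality now gives, for $|\re(z)|\leq\nu$,
\begin{equation}\label{RandomTail}
\ex\left|L(\X)^z-L(\X;y)^z\right|\ll_\nu|z|\,y^{-1/2}.
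\end{equation}

Our last lemma concerns binary forms. Recall that the quartic form with coefficients $(a,b,c,d,e)$ has invariants
$$I=12ae-3bd+c^2,\qquad J=72ace+9bcd-27ad^2-27b^2e-2c^3,$$
and discriminant $(4I^3-J^2)/27$. Forms with $I=0$ were studied more precisely by Ruth \cite{Ru}, but a simple bound is enough for us.

\begin{lem}\label{Forms}
There are $O(W^{1+\eps})$ classes under $\textup{SL}_2(\Z)$ of integral binary cubic forms with $0<|\textup{disc}|\leq W$. The same bound holds for integral binary quartic forms with $I=0$ and $0<|J|\leq W$.
\end{lem}

\begin{proof}
The cubic case, reducible forms included, follows from the convergence of Shintani's zeta functions for $\re(s)>1$; see \cite{Sh}.

Let $F$ be a quartic form as in the statement. Its discriminant is negative, so it has two real linear factors. It is therefore equivalent under $\textup{SL}_2(\R)$ to a form with $a=e=0$ and $|b|=|d|$. For that form $c^2=3bd$ and $J=c^3$, so its coefficients are $O(W^{1/3})$. A planar lattice of covolume $1$ has a basis of lengths $O(1/s)$ and $O(s)$, where $s\geq1$ is a power of $2$. Hence $F$ is equivalent under $\textup{SL}_2(\Z)$ to a form with
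$$a\ll s^{-4}W^{1/3},\quad b\ll s^{-2}W^{1/3},\quad c\ll W^{1/3},\quad d\ll s^2W^{1/3}.$$
If $F$ has no rational linear factor, then $ae\neq0$ and so $s^4\ll W^{1/3}$. For each $s$ there are $O(W)$ triples $(b,c,d)$, and the equation $12ae=3bd-c^2$ leaves $O(W^\eps)$ choices for $(a,e)$.

If $F$ has a rational linear factor, we may instead arrange that $a=0$, $b\neq0$ and $0\leq c<3|b|$. Then $c^2=3bd$ and $J=c^3-27b^2e$. In particular $b\mid J$, so $|b|\leq W$. Given $b$, there are $O(\sq(b))$ choices for $c$, and then $O(1+W/b^2)$ for $e$. Summing over $b$ gives $O(W\log 2W)$.
\end{proof}

\section{Curves of small conductor: Proof of Theorem \ref{Tail}}

We call $(A,B)\in\Z^2$ \emph{reduced} if $AD\neq0$ and no prime $p$ satisfies both $p^2\mid A$ and $p^3\mid B$. For $P\geq1$, let $\mc{S}(P)$ be the set of reduced pairs with $P^6/2<\max(|A|^3,B^2)\leq P^6$.

Fix a reduced pair, and put $f(x)=x^3+Ax+B$. If a prime $p\geq5$ divides both $A$ and $B$, then there are three possibilities:
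$$v_p(B)=1;\qquad v_p(A)=1,\ v_p(B)\geq2;\qquad v_p(A)\geq2,\ v_p(B)=2.$$
They give $v_p(D)=2,3,4$ respectively, and we let $g_2,g_3,g_4$ be the products of the primes of each kind. We also put
$$M:=\prod_{p\nmid6A}p^{v_p(D)}\prod_{p\leq3}p^{\max(0,v_p(D)-7)}=\prod_{j\geq1}M_j^j,$$
where the $M_j$ are square-free and pairwise coprime. Then
\begin{equation}\label{Factor}
|D|\asymp g_2^2g_3^3g_4^4\prod_jM_j^j\qquad\text{and}\qquad N_E\asymp(g_2g_3g_4)^2\prod_jM_j.
\end{equation}
The number $t_0=-3B/(2A)$ satisfies
\begin{equation}\label{DoubleRoot}
f(t_0)=-\frac{BD}{8A^3}\qquad\text{and}\qquad f'(t_0)=\frac{D}{4A^2}.
\end{equation}
If $p\leq3$, then one of $v_p(4A^3)$ and $v_p(27B^2)$ is at most $7$. When $p\mid M$ they must therefore be equal, and this forces $(v_p(A),v_p(B))$ to be $(0,1)$ for $p=2$ and $(1,0)$ for $p=3$. So for every $p\mid M$ the number $t_0$ is $p$-integral, and both values in \eqref{DoubleRoot} have valuation at least $v_p(M)$. By the Chinese remainder theorem there is an integer $t$ with
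\begin{equation}\label{Root}
g_3g_4\mid t,\qquad Mg_3g_4^2\mid f'(t),\qquad Mg_3^2g_4^2\mid f(t).
\end{equation}

We use \eqref{Root} in two ways. The first is to count the pairs with a given modulus. For $d=e=q=1$ the next lemma is essentially the bound of Elkies \cite{El} for the number of small values of $|x^3-y^2|$; see also Young \cite{Yo}.

\begin{lem}\label{Congruence}
Let $P,w\geq1$, and let $d,e,q$ be positive integers with $e\leq P$. Let $S$ be the number of $(A,B)\in\mc{S}(P)$ with $|D|\leq31P^6/w$ for which some integer $t$ satisfies
$$e\mid t,\qquad dqe^2\mid f'(t),\qquad dq^2e^2\mid f(t).$$
Then
$$S\ll P^\eps\left(\frac{P^5}{dq^2e^4w}+Pd^{1/3}\right).$$
\end{lem}

\begin{proof}
We may assume that $S>0$. Since $dq\mid D$, all the parameters are then $O(P^6)$. Put
$$Z=q\sqrt w,\qquad V=\max\left(1,\,d^{1/3}eZ^{1/2}/P\right),$$
and
$$R=PV,\qquad R_1=R/e\geq1,\qquad \rho=R/\sqrt w,\qquad n=deq.$$
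To each pair counted by $S$ we attach the polynomials
$$G(x)=v^3f\left(\frac{x+u}{v}\right)=(x+u)^3+v^2A(x+u)+v^3B,$$
for all integers $1\leq u\leq R$ and $1\leq v\leq V$. As the pairs are reduced, we obtain $\gg SPV^2$ distinct monic cubics.

After replacing $t$ by $vt-u$, we have
$$e\mid\tfrac12G''(t),\qquad en\mid G'(t),\qquad enq\mid G(t).$$
By Taylor's formula, these conditions depend only on $t$ modulo $n$. There is also a real $\tau\ll P$ with $f(\tau)\ll P^3/w$ and $f'(\tau)\ll P^2/w$. Indeed, we can take $\tau=0$ if $w$ is bounded. If $w$ is large then $|A|\gg P^2$, and we take $\tau=t_0$. Replacing $\tau$ by the point of $\rho\Z$ nearest to $v\tau-u$, we get
$$\tau\in\rho\Z,\qquad \tau\ll R,\qquad G'(\tau)\ll R\rho,\qquad G(\tau)\ll R\rho^2.$$

Thus each $G$ is assigned to one of $O(n\sqrt w)$ cells $(t\bmod n,\tau)$. We select one polynomial in every non-empty cell and subtract it from the others. Each difference equals $eh$, where $h=ax^2+bx+c$ is a non-zero integral polynomial with
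\begin{equation}\label{Difference}
n\mid h'(t),\quad nq\mid h(t),\quad a\ll R_1,\quad h'(\tau)\ll R_1\rho,\quad h(\tau)\ll R_1\rho^2.
\end{equation}
It remains to count the triples $(h,t\bmod n,\tau)$ satisfying \eqref{Difference}.

We shall use the following remark. If $\xi$ runs over a real arithmetic progression of difference $s\leq2$, and $\Lambda\gg\rho$, then
\begin{equation}\label{Pairs}
\#\{(\xi,\tau):\ \xi-\tau\ll\Lambda\}\ll\frac{R\Lambda}{s\rho}.
\end{equation}
To see this, choose $\tau$ first if $\Lambda\geq s$, and choose $\xi$ first otherwise.

Suppose that $a\neq0$. The discriminant $\mathfrak d=h'(x)^2-4ah(x)$ is divisible by $nq$ and is $O(R_1^2\rho^2)$. The integer $m=(a,n)$ divides $b$ and $c$, and we write $(a,b,c)=m(a_1,b_1,c_1)$. Fix $\mathfrak d$, $m$ and $a_1$. Since $b_1^2\equiv\mathfrak d/m^2\pmod{4a_1}$, the integer $b_1$ lies in one of $O(P^\eps\sq(a_1))$ classes modulo $4a_1$. In each class we apply \eqref{Pairs} with $\xi=-b_1/(2a_1)$, $s=2$ and $\Lambda=R_1\rho/|a|$, and find $O(RR_1/|a|)$ pairs $(b_1,\tau)$. Then $c_1$ is determined, and $n\mid2at+b$ leaves at most $2m$ values of $t$. So the number of triples with $a\neq0$ is
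$$\ll P^\eps\sum_{\mathfrak d}\sum_{m\mid n}\sum_{0<|a_1|\ll R_1}\frac{RR_1\,\sq(a_1)}{|a_1|}\ll P^\eps RR_1\left(1+\frac{R_1^2\rho^2}{nq}\right).$$

Suppose next that $a=0$ and $b\neq0$. Then $n\mid b$, so there are $O(R_1\rho/n)$ values of $b$. Fix one and put $m=(b/n,q)$. The congruence $bt+c\equiv0\pmod{nq}$ requires $nm\mid c$, and it then has $nm/q$ solutions $t$ modulo $n$. By \eqref{Pairs} with $\xi=-c/b$, $s=nm/|b|$ and $\Lambda=R_1\rho^2/|b|$, there are $O(RR_1\rho/(nm))$ pairs $(c,\tau)$. This case thus gives $O(RR_1^2\rho^2/(nq))$ triples, which is covered by the previous bound.

Finally, if $a=b=0$, then there are $O(R_1\rho^2/(nq))$ values of $c$ in each cell, and $O(RR_1\rho/q)$ triples in all.

Adding the number of cells and dividing by $PV^2$, we conclude that
$$S\ll P^\eps\left(\frac{deZ}{PV^2}+P+\frac{P^2V}{eZ}+\frac{P^5V^4}{de^4Z^2}\right).$$
By the choice of $V$, the first two terms are at most $Pd^{1/3}$, and the fourth is the larger of $P^5/(de^4Z^2)$ and $Pd^{1/3}$. Since $Z\geq1$, the third is at most $(P^5V^4/(de^4Z^2))^{1/4}(Pd^{1/3})^{3/4}$. This proves the lemma.
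\end{proof}

The second use of \eqref{Root} is a descent to binary forms. The construction goes back to Mordell \cite{Mo}, and closely related ones appear in \cite{SSW}. Put
$$\psi_2=f,\qquad \psi_3=12xf-(f')^2=3x^4+6Ax^2+12Bx-A^2,$$
and
$$z_2=g_3g_4\prod_jM_j^{\lfloor j/2\rfloor},\qquad z_3=g_4\prod_jM_j^{\lfloor j/3\rfloor}.$$
For each reduced pair we fix an integer $t$ as in \eqref{Root}, and for $k=2,3$ we define
$$F_k(u,v)=z_k^{-k}v^{k+1}\psi_k(t+z_ku/v).$$
The coefficients of $F_2$ and $F_3$ are
$$\left(z_2,\ 3t,\ \frac{f'(t)}{z_2},\ \frac{f(t)}{z_2^2}\right)\quad\text{and}\quad\left(3z_3,\ 12t,\ \frac{6f'(t)}{z_3},\ \frac{12f(t)}{z_3^2},\ \frac{\psi_3(t)}{z_3^3}\right),$$
and these are integers by \eqref{Root}. Since $\textup{disc}(f)=-D$, $I(\psi_3)=0$ and $J(\psi_3)=-432D$, we have
\begin{equation}\label{Invariants}
\textup{disc}(F_2)=-D/z_2^2,\qquad I(F_3)=0,\qquad J(F_3)=-432D/z_3^3.
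\end{equation}

\begin{lem}\label{Descent}
Let $k\in\{2,3\}$, let $F$ be an integral binary form of degree $k+1$, let $r$ be a positive integer, and let $P,Z\geq1$. The number of pairs in $\mc{S}(P)$ such that $r\mid z_k$, $z_k\leq rZ$, and $F_k$ is equivalent to $F$ under $\textup{SL}_2(\Z)$, is $O(P^\eps(1+Z/P))$, uniformly in $F$ and $r$.
\end{lem}

\begin{proof}
For each such pair, write $F_k(u,v)=F(u\bx+v\by)$ with $\bx,\by\in\Z^2$ and $\det(\bx,\by)=1$. The primitive vector $\bx$ determines $F_k(u,1)$ up to a translation of $u$. It therefore determines $z_k$, and then $\psi_k$, because the roots of $\psi_k$ sum to zero. So it suffices to count the vectors $\bx$.

Factor $F=\ell_1\cdots\ell_{k+1}$ into linear forms over $\overline\Q\subset\mathbb C$. The roots of $F_k(u,1)$ are $\xi_i=-\ell_i(\by)/\ell_i(\bx)$, and those of $\psi_k$ are $\theta_i=t+z_k\xi_i$. We have
$$\xi_i-\xi_j=\frac{\det(\ell_i,\ell_j)}{\ell_i(\bx)\ell_j(\bx)}.$$
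Let $\bx'$ and $\xi_i'$ belong to a second pair, and put $\lambda_i=\ell_i(\bx')/\ell_i(\bx)$. For $i\neq j$ it follows that
\begin{equation}\label{Det}
\lambda_i\lambda_j=\frac{\xi_i-\xi_j}{\xi_i'-\xi_j'}\qquad\text{and}\qquad\det(\bx,\bx')=\frac{z_k(\lambda_j-\lambda_i)}{\theta_i-\theta_j}.
\end{equation}

Extend each $v_p$ to $\overline\Q$. We sort the pairs into classes according to the dyadic ranges of the numbers $|\xi_i-\xi_j|$, and the values of $v_p(\xi_i-\xi_j)$ for $p\mid r$. We claim that there are $O(P^\eps)$ classes. Indeed, $r\leq z_k\ll P^3$, and the numbers $3(\theta_i-\theta_j)$ are non-zero algebraic integers in a field of degree dividing $24$, with all conjugates $O(P)$. This leaves $(\log2P)^{O(1)}$ choices for the dyadic ranges. The valuations are determined by the integers $\prod_{p\mid r}p^{24v_p(3\theta_i-3\theta_j)}$ and $\prod_{p\mid r}p^{v_p(z_k)}$. These are $\ll P^{O(1)}$ and composed of primes dividing $r$, and the claim follows.

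Now let $\bx$ and $\bx'$ lie in the same class. Since there are at least three indices, the first identity in \eqref{Det} shows that $|\lambda_i|\asymp1$, and that $v_p(\lambda_i)=0$ for $p\mid r$. As the $\theta_i$ sum to zero and the height exceeds $P^6/2$, some difference $\theta_i-\theta_j$ has absolute value $\gg P$. Similarly, for each $p$ some difference has valuation less than $1$ if $p\geq5$, and less than $5$ if $p\leq3$. For otherwise the coefficients of $\psi_k$ would give $p^2\mid A$ and $p^3\mid B$. The second identity in \eqref{Det} therefore yields
$$\det(\bx,\bx')\ll rZ/P\qquad\text{and}\qquad r\mid6^4\det(\bx,\bx').$$

If the vectors of a class are all parallel, there are at most two of them. Otherwise choose $\bx_1,\bx_2$ in the class with $|\det(\bx_1,\bx_2)|$ maximal. All the vectors $\pm\bx$ then lie in the parallelogram $[-1,1]\bx_1+[-1,1]\bx_2$, of area $O(rZ/P)$. When they are ordered by argument, consecutive vectors span non-overlapping triangles of area $\gg r$. Hence there are $O(Z/P)$ of them.
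\end{proof}

\begin{proof}[Proof of Theorem \ref{Tail}]
The curves with $A=0$ contribute $O(Y^{1/2+\eps})$, since $B$ is free of sixth powers and $p^2\mid N_E$ for each prime $p\geq5$ dividing $B$. Every other curve has $(A,B)=(s^2A_0,s^3B_0)$, where $s\geq1$ is square-free and $(A_0,B_0)$ is reduced. Let $N_0$ be the conductor attached to $(A_0,B_0)$, and write $s=s_1s_2$ with $s_1\mid6N_0$ and $(s_2,6N_0)=1$. Then $N_0\ll Y/s_2^2$, and each $(A_0,B_0)$ allows $O(H^\eps)$ values of $s_1$. As $\sum s_2^{-13/9}$ converges, it is enough to prove the theorem for reduced pairs.

Put $M_*=\prod_{j\geq5}M_j$. At the cost of a power of $\log2H$, we may restrict to $(A,B)\in\mc{S}(P)$ with $P^6\ll H$, and assume that $N_E\asymp Y$ after decreasing $Y$. We may also confine each of
$$w=31P^6/|D|,\quad g_2,\ g_3,\ g_4,\quad M_1,\ M_2,\ M_3,\ M_4,\ M_*$$
to a dyadic range. In estimates we use the same letters for the sizes of these ranges. Let $S$ be the number of pairs that remain, and put
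$$\alpha=M_2g_3,\qquad\beta=M_3g_4,\qquad K=P^6/Y.$$
By \eqref{Factor} we have
\begin{equation}\label{Budget}
\alpha\beta^2M_4^3M_*^4\ll K.
\end{equation}
We have to show that $S\ll P^\eps Y^{5/6}K^{1/9}$.

By \eqref{Root}, Lemma \ref{Congruence} applies with $d=M_3$, $e=g_4$ and $q=g_3\prod_jM_j^{\lfloor j/2\rfloor}$. Note that $e\leq P$, because $e^2\mid A$ and $A\neq0$. There are $O(P^\eps\alpha\beta M_4M_*)$ possible triples $(d,e,q)$, and by \eqref{Factor} each satisfies $dq^2e^4w\gg P^6/(g_2^2g_3M_1M_*)$. Hence
\begin{equation}\label{Bound1}
S\ll P^\eps\left(\frac{YM_*}{P}+P\alpha\beta^{4/3}M_4M_*\right).
\end{equation}

Next, for $k=2,3$, we apply Lemma \ref{Descent} with $r=z_k/M_k$ and $Z\asymp M_k$. Put $D_k=|D|/z_k^k$ and $n_k=M_{2k}M_{3k}M_{4k}\cdots$. Every prime factor of $r$ divides $D_kn_k$. By \eqref{Factor} we have $D_kn_k\ll W_k$, where
$$W_2=Y/\alpha\qquad\text{and}\qquad W_3=Y\alpha M_*/\beta.$$
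By \eqref{Invariants} and Lemma \ref{Forms}, there are $O(W_k^{1+\eps})$ choices for $n_k$ together with the class of $F_k$. Each of them leaves $O(P^\eps)$ choices for $r$. Since $M_2\leq\alpha$ and $M_3\leq\beta$, we obtain
\begin{equation}\label{Bound2}
S\ll P^\eps\left(\frac Y\alpha+\frac YP\right)\qquad\text{and}\qquad S\ll P^\eps\,\frac{Y\alpha M_*}{\min(\beta,P)}.
\end{equation}

Now $P=(YK)^{1/6}$, so \eqref{Budget} gives $Y/P\leq YM_*/P\ll Y^{5/6}K^{1/12}$, which is acceptable. We may therefore assume that the other terms dominate in \eqref{Bound1} and \eqref{Bound2}. Suppressing the factors $P^\eps$, we then have
$$S\ll P\alpha\beta^{4/3}M_4M_*,\qquad S\ll\frac Y\alpha,\qquad S\ll\frac{Y\alpha M_*}{\min(\beta,P)}.$$
If $K\geq Y^{3/2}$, the second bound suffices. Suppose that $K<Y^{3/2}$. When $\beta\leq P$, we multiply the three bounds with exponents $18$, $21$ and $10$, and use \eqref{Budget}, to get
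$$S^{49}\ll P^{18}Y^{31}\alpha^7\beta^{14}M_4^{18}M_*^{28}\ll Y^{34}K^{10}.$$
Thus $S\ll Y^{5/6}K^{1/9}(K/Y^{3/2})^{41/441}$. When $\beta>P$, the exponents $3$, $6$ and $5$ give
$$S^{14}\ll P^{-2}Y^{11}\alpha^2\beta^4M_4^3M_*^8\ll Y^{32/3}K^{5/3},$$
so that $S\ll Y^{5/6}K^{1/9}(K/Y^9)^{1/126}$. In both cases the required bound follows.
\end{proof}

\section{Complex moments of $L(E)$: Proof of Theorem \ref{Moments}}

By \eqref{SizeQ}, a curve with $Q(E)\leq x$ and $H(E)\asymp H$ has $H\ll x^7$ and $N_E\ll x^{1+\eps}H^{-1/6}$. Theorem \ref{Tail} shows that there are $O(x^{13/18+\eps}H^{-1/108})$ such curves. Summing over dyadic $H$ gives, for $U\geq1$,
\begin{equation}\label{LargeHeight}
\#\{E:\ Q(E)\leq x,\ H(E)>Ux^{6/7}\}\ll x^{5/7+\eps}U^{-1/108}.
\end{equation}
This confines us to a box only slightly larger than $\mc{B}(x^{1/7})$, in which a square-free sieve applies. Similar sieves are used to count by conductor in \cite{SSW}, \cite{Co} and \cite{JOP}. From now on, $0<\delta\leq1/800$ denotes a sufficiently small absolute constant.

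\begin{pro}\label{Equi}
Let $x\geq2$ and let $n$ be square-free. Let $\phi(E)$ be a function of the factors $L_p(E)$ with $p\mid n$, such that $|\phi|\leq1$. Then
\begin{equation}\label{EquiSum}
\sum_{Q(E)\leq x}\phi(E)=\mc{C}_0\,x^{5/7}\,\ex\big(\phi(\X)\big)+O\left(n^2x^{5/7-\delta}\right).
\end{equation}
Moreover, for all $U\geq1$,
\begin{equation}\label{Tight}
\#\{E:\ Q(E)\leq x,\ H(E)>Ux^{6/7}\}\ll x^{5/7}U^{-\delta}.
\end{equation}
\end{pro}

\begin{proof}
Let $W=x^\gamma$ for a small absolute constant $\gamma>0$. Let $1\leq U\leq W^{1/100}$ and $P^6=Ux^{6/7}$. We write $\Sigma$ for the part of the sum in \eqref{EquiSum} with $H(E)\leq P^6$, and we shall prove that
\begin{equation}\label{InBox}
\Sigma=\mc{C}_0\,x^{5/7}\,\ex\big(\phi(\X)\big)+O\left(x^{5/7}U^{-1/6}+n^2x^{5/7}W^{-1/20}\right).
\end{equation}
Then \eqref{EquiSum} follows from \eqref{LargeHeight} and \eqref{InBox} with $U=W^{1/100}$. For $U\leq W^{1/100}$, we obtain \eqref{Tight} by subtracting \eqref{InBox} from \eqref{EquiSum}, with $n=1$ and $\phi=1$. For larger $U$ it follows from \eqref{LargeHeight}.

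Call a positive integer $k$ admissible if $p^2\mid k$ for every prime $p\geq5$ dividing $k$. For such $k$, and square-free $\ell$ coprime to $6k$, let $\Omega(k,\ell)\subset\prod_p\Z_p^2$ be defined by the conditions
$$\ell^2\mid D,\qquad (A,B)\in\Omega_p\ \text{ and }\ v_p(D)=v_p(k)\ \text{ for all }p\mid6k.$$
On this set we put $\kappa_{(k)}=\prod_{p\mid6k}\kappa_p$. For $p\geq5$ the factor $L_p$ depends only on $(A,B)$ modulo $p$, and we use this to extend it to $\Z_p^2$. If $p\geq5$ and $p^2\nmid D$, then $(A,B)\in\Omega_p$ and $\kappa_p=1$. Hence \eqref{QPhi} and M\"obius inversion give
\begin{equation}\label{Sieve}
\Sigma=\sum_{k,\ell}\mu(\ell)\sum_{\substack{(A,B)\in\Z^2\cap\mc{B}(P)\cap\Omega(k,\ell)\\ \Phi(A,B)\leq x\kappa_{(k)}}}\phi(A,B).
\end{equation}

Consider first the terms with $k\ell^2>W$. A pair occurring in them does so $O(x^\eps)$ times, and its $D$ is non-zero and divisible by a square $m^2$ with $m\gg W^{1/3}$. Put $G=W^{1/6}$. There are $O(P^5/G+P^3)$ integer pairs in $\mc{B}(P)$ with $\gcd(A,B)>G$. Each remaining pair defines a curve of height at most $P^6$ and conductor $\ll G|D|/m\ll P^6/G$, and each curve arises from at most $G^{1/4}$ of these pairs. By Theorem \ref{Tail}, the terms with $k\ell^2>W$ therefore contribute
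$$\ll x^\eps P^5G^{1/4-13/18}\ll x^{5/7+\eps}W^{1/120-17/216}\ll x^{5/7}W^{-1/20}.$$

Now let $k\ell^2\leq W$. By Tate's algorithm \cite[IV.9]{Si}, there is an absolute integer $C$ such that membership of $\Omega(k,\ell)$, and the values of $\kappa_{(k)}$ and $\phi$ on this set, depend only on $(A,B)$ modulo $(6k)^C\ell^2n$. We apply Lemma \ref{Region} in each residue class. The errors add up to $O(n^2W^{O(1)}P^3)$, which is acceptable for small $\gamma$ because $P^3\leq x^{3/7}W$. Thus
$$\Sigma=\sum_{k\ell^2\leq W}\mu(\ell)\int_{\Omega(k,\ell)}\phi\cdot\left|\mc{R}(x\kappa_{(k)})\cap\mc{B}(P)\right|+O\left(n^2x^{5/7}W^{-1/20}\right).$$

By \eqref{Local} and the remark following it, $\Omega(k,\ell)$ has measure $O((k\ell^2)^{-5/6+\eps})$. The integer $k\ell^2$ is admissible, and there are $O(\sqrt Z)$ admissible integers up to $Z$. So the sum over all $k$ and $\ell$ converges absolutely, and completing it costs $O(P^5W^{-1/4})$. For almost every point of $\prod_p\Z_p^2$, only finitely many $p$ satisfy $p^2\mid D$. We may therefore undo the M\"obius inversion. With $\kappa=\prod_p\kappa_p$ and $\Omega=\prod_p\Omega_p$, the completed sum becomes
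$$\int_\Omega\phi\cdot|\mc{R}(x\kappa)\cap\mc{B}(P)|=\sigma_\infty x^{5/7}\int_\Omega\phi\,\kappa^{5/7}+O\left(\frac{x^{6/7}}{P}\int_\Omega\kappa^{6/7}\right),$$
by Lemma \ref{Region}. The first term on the right equals $\mc{C}_0x^{5/7}\ex(\phi(\X))$. The second is $O(x^{5/7}U^{-1/6})$ by \eqref{Local}. This proves \eqref{InBox}.
\end{proof}

Following Granville and Soundararajan \cite{GS}, we next use a zero-density estimate to replace $L(E)$ by $L(E;y):=\prod_{p\leq y}L_p(E)$.

\begin{lem}\label{Short}
Let $\nu\geq1$ be fixed and $x$ be large. There is a constant $b=b(\nu)\geq2\nu+2$ such that, with $y=(\log x)^b$, all but $O(x^{5/7-\delta})$ of the curves with $Q(E)\leq x$ are alone in their isogeny class and satisfy
$$\log L(E)=\log L(E;y)+O\left((\log x)^{-\nu-2}\right).$$
\end{lem}

\begin{proof}
By \eqref{LargeHeight} we may assume that $H(E)\leq x$. Grant \cite{Gr} proved that only $O(x^{1/2})$ curves of height at most $x$ have a non-surjective Galois representation modulo some prime, and we discard these. The remaining curves are alone in their isogeny classes and have no complex multiplication. By \cite{GJ}, their symmetric squares are cuspidal representations $\Pi$ of $\textup{GL}_3$ over $\Q$, of analytic conductor $x^{O(1)}$.

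By Ramakrishnan's appendix to \cite{DK}, two of these curves give the same $\Pi$ only if their newforms are quadratic twists of each other. By Faltings' isogeny theorem, the curves are then quadratic twists as well. Hence each $\Pi$ occurs $O(x^{1/6})$ times.

Theorem 1.2 of Thorner and Zaman \cite{TZ} states that the $L$-functions of the cuspidal representations of $\textup{GL}_3$ with analytic conductor at most $Z$ have altogether $O((ZT)^{c_0(1-\sigma)})$ zeros with $\re(s)>\sigma$ and $|\im(s)|\leq T$, where $c_0$ is absolute. So, after discarding another $O(x^{1/2})$ curves, we may assume that $L(s,\Pi)\neq0$ for $\re(s)>1-2\gamma$ and $|\im(s)|\leq x$, with a small absolute constant $\gamma>0$.

The convexity bound and the Borel--Carath\'eodory inequality now give $\log L(s,\Pi)\ll\log x$ for $\re(s)\geq1-\gamma$ and $|\im(s)|\leq x/2$. The local roots of $\Pi$ have modulus at most $1$. Applying Perron's formula at height $y$ to $\log L(1+s,\Pi)$, and moving the contour to $\re(s)=-\gamma$, we obtain
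$$\log L(1,\Pi)=\sum_{p\leq y}\log L(1,\Pi_p)+O\left(y^{-\gamma}(\log x)^2\right).$$
Finally, we remove from both sides the factors at the $O(\log x)$ primes of additive reduction. Those exceeding $y$ contribute $O(y^{-1}\log x)$, and the lemma follows for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Moments}]
Implied constants may depend on $\nu$. Let $y$ be as in Lemma \ref{Short}. Since $\log L_p\ll1/p$, any product of the $|L_p^z|$ over a set of primes up to $y$ is $\ll(\log y)^{O(1)}\ll\log x$. By \eqref{EquiSum} there are $O(x^{5/7})$ curves with $Q(E)\leq x$. Using \eqref{SizeL} for the exceptional curves in Lemma \ref{Short}, we deduce that
\begin{equation}\label{Truncate}
\sum_{Q(E)\leq x}L(E)^z=\sum_{Q(E)\leq x}L(E;y)^z+O\left(\frac{x^{5/7}}{(\log x)^\nu}\right).
\end{equation}

Put $\gamma=\delta/20$ and $y_0=\gamma\log x$, and let $K$ be the largest even integer with $y^K\leq x^\gamma$. Both for curves and for $\X$, we write
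$$S_1=\sum_{p\leq y_0}\log L_p\qquad\text{and}\qquad S_2=\sum_{y_0<p\leq y}\log L_p.$$
Taylor's formula gives
\begin{equation}\label{Taylor}
e^{z(S_1+S_2)}=\sum_{j<K}\frac{z^j}{j!}e^{zS_1}S_2^j+O\left(\log x\cdot\frac{|z|^K}{K!}S_2^K\right).
\end{equation}
Each of $e^{zS_1}S_2^j$ and $S_2^K$ expands into at most $y^K\leq x^\gamma$ terms. Every term is $O(\log x)$, and depends only on the $L_p$ with $p$ dividing some square-free $n\leq y^K\prod_{p\leq y_0}p\leq x^{3\gamma}$. Moreover $\sum_j|z|^j/j!\leq x^\gamma$, provided that $c\leq\gamma$. We apply \eqref{EquiSum} to all these terms, and then use \eqref{Taylor} for $\X$. This yields
$$\sum_{Q(E)\leq x}L(E;y)^z=\mc{C}_0\,x^{5/7}\,\ex\left(L(\X;y)^z\right)+O\left(x^{5/7-\delta/2}+x^{5/7}\log x\cdot\frac{|z|^K}{K!}\ex\left(S_2^K\right)\right).$$

By \eqref{MeanLog} and Hoeffding's inequality, $\ex(S_2^K)^{1/K}\ll\sqrt{K/(y_0\log y_0)}$. Since $Ky_0\log y_0\asymp(\log x)^2$, it follows that
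$$\left(\frac{|z|^K}{K!}\ex\left(S_2^K\right)\right)^{1/K}\ll\frac{|z|}{\log x}.$$
The left side is thus at most $1/2$ if $c$ is small enough. As $K\asymp\log x/\log\log x$, the last error term is acceptable. The theorem now follows from \eqref{Truncate} and \eqref{RandomTail}.
\end{proof}

\section{Proof of Theorem \ref{Main} and Corollary \ref{Rank}}

We pass from moments to counting by means of Selberg's majorants and minorants, which are used for a similar purpose in \cite{LLR}. We need the following properties, for which we refer to \cite{Va}.

\begin{lem}[Selberg]\label{Selberg}
Let $T\geq1$ and let $\mc{I}$ be an interval of length at most $1$. There are integrable functions $\chi^\pm$ on $\R$ such that
$$\chi^-\leq\mathbf 1_{\mc{I}}\leq\chi^+,\qquad\int_\R|\chi^\pm-\mathbf 1_{\mc{I}}|\ll\frac1T,\qquad\chi^\pm(v)=\int_{-T}^Th^\pm(t)e^{itv}dt,$$
where $h^\pm(t)\ll1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Main}]
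Put $m_E^*:=Q(E)L(E)$, and let $X$ be large. By Theorem \ref{Moments},
\begin{equation}\label{Second}
\sum_{Q(E)\leq x}L(E)^{\pm2}\ll x^{5/7}.
\end{equation}
If $m_E^*\leq X$ and $x<Q(E)\leq2x$, then $L(E)<X/x$. There are therefore $O((X/x)^2x^{5/7})$ such curves, and for every $R\geq1$ we get
\begin{equation}\label{LargeQ}
\#\{E:\ m_E^*\leq X,\ Q(E)>XR\}\ll X^{5/7}R^{-9/7}.
\end{equation}
Similarly, if $m_E^*>X/2$ and $Q(E)\leq X/R$, then $L(E)>R/2$. Hence
\begin{equation}\label{SmallQ}
\#\{E:\ m_E^*>X/2,\ Q(E)\leq X/R\}\ll X^{5/7}R^{-2}.
\end{equation}

We now take $R=\log X$ and $T=\frac12c(4)\log X$, and let $\mc{G}$ be the set of curves with $X/R<Q(E)\leq XR$. For $|t|\leq T$, Theorem \ref{Moments} with $\nu=4$ and partial summation give
$$\sum_{E\in\mc{G}}(m_E^*)^{-5/7+it}=\frac57\,\mc{C}_0\,\ex\left(L(\X)^{-5/7+it}\right)\int_{X/R}^{XR}x^{it}\frac{dx}{x}+O\left(\frac{T\log R}{(\log X)^4}\right).$$
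Let $X/2\leq X'<X$, and apply Lemma \ref{Selberg} with $\mc{I}=(\log X',\log X]$. Multiplying by $h^\pm(t)$ and integrating, we obtain
\begin{multline*}
\sum_{E\in\mc{G}}(m_E^*)^{-5/7}\chi^\pm(\log m_E^*)\\
=\frac57\,\mc{C}_0\,\ex\left(L(\X)^{-5/7}\int_{X/R}^{XR}\chi^\pm\big(\log(xL(\X))\big)\frac{dx}{x}\right)+O\left(\frac1{\log X}\right).
\end{multline*}
The inner integral is always $O(1)$, and it equals $\log(X/X')+O(1/T)$ when $1/R\leq L(\X)\leq R/2$. The complementary event contributes $O(1/R)$ to the expectation, since all real moments of $L(\X)$ are finite. The majorant and the minorant thus give the same estimate. Using \eqref{LargeQ} and \eqref{SmallQ} to remove the restriction to $\mc{G}$, we find that
$$\sum_{X'<m_E^*\leq X}(m_E^*)^{-5/7}=\frac57\,\mc{C}\log\frac X{X'}+O\left(\frac1{\log X}\right),$$
uniformly in $X'$. Partial summation then shows that
$$\#\{E:\ X/2<m_E^*\leq X\}=\mc{C}\left(X^{5/7}-(X/2)^{5/7}\right)+O\left(\frac{X^{5/7}}{\log X}\right).$$
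By \eqref{SizeQ} and \eqref{SizeL}, only finitely many curves have $m_E^*$ below a given bound. Summing over dyadic intervals, we arrive at
\begin{equation}\label{StarCount}
\#\{E:\ m_E^*\leq X\}=\mc{C}X^{5/7}+O\left(\frac{X^{5/7}}{\log X}\right).
\end{equation}

By \eqref{Degree} we always have $m_E\geq m_E^*$. The curves in \eqref{StarCount} satisfy $Q(E)\ll X^{1+\eps}$, by \eqref{SizeQ} and \eqref{SizeL}. So Lemma \ref{Short} shows that all but $O(X^{5/7-\delta/2})$ of them are alone in their isogeny class. Such a curve is optimal, and hence $m_E=m_E^*$ by \cite[Theorem 1.1]{CLN}. This proves the theorem.
\end{proof}

The theorem of \cite{CLN} was not used for \eqref{StarCount}. To count semistable curves, one replaces each $\Omega_p$ by its semistable part, which has positive measure. The identity \eqref{Sieve} remains valid, because a curve is semistable at every $p\geq5$ with $p^2\nmid D$. The rest of the argument is unchanged, and its last step then needs only \cite{Ce}. Together with $m_E\geq m_E^*$, this justifies the assertions made after \eqref{Degree}.

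\begin{proof}[Proof of Corollary \ref{Rank}]
Let $U\geq1$ and $R=U^{\delta/2}$. Combining \eqref{LargeQ} with \eqref{Tight} for $x=XR$, we get
\begin{equation}\label{TightDegree}
\begin{aligned}
\#\{E:\ m_E\leq X,\ H(E)>UX^{6/7}\}&\ll X^{5/7}\left(R^{-9/7}+R^{5/7}(UR^{-6/7})^{-\delta}\right)\\
&\ll X^{5/7}U^{-\delta/2}.
\end{aligned}
\end{equation}
There are $\asymp H^{5/6}$ curves of height at most $H$. So, for each fixed $U$, a set of density zero by height has $o(X^{5/7})+O(X^{5/7}U^{-\delta/2})$ members with $m_E\leq X$. By Theorem \ref{Main}, it has density zero by modular degree.

Conversely, the curves with $H(E)\leq X^{6/7}$ have $Q(E)\ll X$ by \eqref{SizeQ}. For any fixed $V\geq1$, it follows from \eqref{Second} and Lemma \ref{Short} that all but $O(X^{5/7}V^{-2})+o(X^{5/7})$ of them satisfy $m_E=m_E^*\ll VX$. This gives the reverse implication.

Finally, Bhargava and Shankar \cite{BS} proved that the $2$-Selmer group has average size $3$ in the ordering by height. Hence only $O(2^{-r}H^{5/6})$ curves of height at most $H$ have rank at least $r$. Taking $U=2^r$ in \eqref{TightDegree}, we see that the number of curves with $m_E\leq X$ and rank at least $r$ is
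$$\ll X^{5/7}\left(2^{-\delta r/2}+2^{-r/6}\right).$$
Summing over $r\geq1$ and using Theorem \ref{Main} shows that the average rank is bounded.
\end{proof}

\end{document}
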